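\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\comod}{comod}
\DeclareMathOperator{\grmod}{grmod}
\DeclareMathOperator{\supp}{supp}
\newcommand{\uaut}{\underline{\rm aut}^r}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mc}{\mathcal}
\newcommand{\vps}{\varepsilon}
\newcommand{\cten}{\mathbin{\square}}
\numberwithin{equation}{section}

\title{Quantum-symmetric equivalence via graded module categories}
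\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that locally finite connected graded algebras with equivalent graded module categories are quantum-symmetrically equivalent, whatever their generators and relations. This confirms an expectation of Huang, Nguyen, Vashaw, Veerapen and Wang, who treated $m$-homogeneous algebras. We then weaken the hypothesis until it becomes necessary: two such algebras are quantum-symmetrically equivalent if and only if some exact functor between their graded module categories preserves direct sums, preserves simple objects and their projective covers up to multiplicity, and commutes with the Nakayama functors. We also construct the comodule category of Manin's universal quantum group from the graded module category alone, answering a question of the same authors. Finally, we show that a derived equivalence does not suffice, even for $3$-homogeneous algebras.
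\end{abstract}

\maketitle

\section{Introduction}

A noncommutative graded algebra often has too few automorphisms for them to reveal much about it. Manin's remedy \cite{Manin} was to allow coactions of arbitrary Hopf algebras and to study the universal one.

\begin{defn}\label{def:aut}
Let $A$ be a locally finite graded algebra. Its \emph{universal quantum group} $\uaut(A)$ is initial among the Hopf algebras $K$ equipped with a right comodule algebra structure $A\to A\otimes K$ for which every $A_n$ is a subcomodule.
\end{defn}

The algebra $H=\uaut(A)$ is graded by subcoalgebras $H_n$, and $H_0$ is a Hopf subalgebra. Raedschelders and Van den Bergh \cite{RVdB} found that for a Koszul Artin--Schelter regular algebra, the monoidal category $\comod(H)$ depends only on the global dimension. This led to the following notion.

\begin{defn}\cite[Definition A]{Twisting}\label{def:QS}
Two graded algebras $A$ and $B$ are \emph{quantum-symmetrically equivalent} if there is a monoidal equivalence $F:\comod(\uaut(A))\to\comod(\uaut(B))$ with $F(A)\cong B$ as graded comodule algebras.
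\end{defn}

Huang, Nguyen, Vashaw, Veerapen and Wang proved that graded Morita equivalent algebras are quantum-symmetrically equivalent, provided that both are $m$-homogeneous, that is, finitely generated in degree one with all relations in a single degree $m$ \cite[Theorem 1.4]{Morita}. Twists of such algebras by one automorphism had been treated in \cite{Twisting}; see also \cite{BNY} for graded twists of Hopf algebras and \cite{Super} for later work on superpotential algebras. The paper \cite{Morita} ends with two problems. Its authors expect the theorem to hold for all algebras finitely generated in degree one, and they ask for a construction of $\comod(\uaut(A))$ from $\grmod(A)$ \cite[Question 5.5]{Morita}.

We solve both problems. Our first result applies to every locally finite connected graded algebra, and it identifies the 2-cocycles that produce graded Morita equivalences.

\begin{thm}\label{thm:A}
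Two connected graded algebras $A$ and $B$ are graded Morita equivalent if and only if $B\cong A_\sigma$ for a right 2-cocycle $\sigma$ on $\uaut(A)$ that is trivial on $\uaut(A)_0$. In this case $A$ and $B$ are quantum-symmetrically equivalent.
\end{thm}

The underlying statement on Zhang twists holds for any grading group and without connectedness (Theorem \ref{thm:twist}). It also gives graded Morita invariance for quotients of path algebras (Corollary \ref{cor:quiver}).

Quantum-symmetrically equivalent algebras can have different Hilbert series, so they need not be graded Morita equivalent. To obtain a necessary and sufficient condition, we allow multiplicities.

\begin{defn}\label{def:amp}
An exact functor $\Phi:\grmod(A)\to\grmod(B)$ preserving direct sums is an \emph{amplification} if there is a bijection $L\mapsto L'$ between the isomorphism classes of simple objects such that
\begin{enumerate}
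\item $\Phi(L)$ is a nonzero direct sum of copies of $L'$, and
\item $\Phi$ sends the projective cover of $L$ to a direct sum of copies of the projective cover of $L'$.
\end{enumerate}
Its \emph{dual} $\Phi^\vee:\grmod(B)\to\grmod(A)$ is the colimit-preserving functor that agrees with the right adjoint of $\Phi$ on finitely generated projective objects. We call $\Phi$ a \emph{quantum equivalence} if $\Phi,\Phi^\vee,\Phi^{\vee\vee},\dots$ are all amplifications.
\end{defn}

Recall that the \emph{Nakayama functor} $\nu_A$ is the colimit-preserving endofunctor of $\grmod(A)$ with natural isomorphisms $\Hom(N,\nu_AP)\cong\Hom(P,N)^*$ for finitely generated projective $P$. All these notions refer only to the linear abelian categories involved. In particular, an equivalence satisfies both (ii) and (iii) below.

\begin{thm}\label{thm:B}
For connected graded algebras $A$ and $B$, the following are equivalent.
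\begin{itemize}
\item[(i)] $A$ and $B$ are quantum-symmetrically equivalent.
\item[(ii)] There is an amplification $\Phi:\grmod(A)\to\grmod(B)$ with $\Phi\nu_A\cong\nu_B\Phi$.
\item[(iii)] There is a quantum equivalence $\grmod(A)\to\grmod(B)$.
\end{itemize}
\end{thm}

Let $d(A)$ be the greatest common divisor of the degrees in which $A$ is nonzero. The next result answers \cite[Question 5.5]{Morita}. Its assumption holds whenever $A_1\ne0$, and in general it is only a normalization (Remark \ref{rem:block}).

\begin{thm}\label{thm:C}
Let $A$ be connected graded with $d(A)=1$. The quantum equivalences from $\grmod(A)$ to itself form a monoidal category $\mc Q$, which acts on the subcategory $\mc S$ of semisimple objects. There is a monoidal equivalence
\[
\comod(\uaut(A))\ \cong\ \End_{\mc Q}(\mc S)
\]
with the category of $\mc Q$-module endofunctors of $\mc S$ that preserve direct sums. It sends $A$ to an algebra that is also defined in terms of $\grmod(A)$ alone.
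\end{thm}

Finally, the abelian categories in Theorem \ref{thm:A} cannot be replaced by their derived categories. Put
\[
A(\mu)=\kk\langle x_1,x_2\rangle/(\omega x_1-\mu x_1\omega,\ \omega x_2-\mu x_2\omega),\qquad \omega=x_1x_2-x_2x_1 .
\]

\begin{thm}\label{thm:D}
Suppose that $\kk$ has characteristic zero and contains $\mu=1+\sqrt2$. Then $\grmod(A(\mu))$ and $\grmod(A(-\mu))$ have equivalent derived categories, but $A(\mu)$ and $A(-\mu)$ are not quantum-symmetrically equivalent.
\end{thm}

The argument in \cite{Morita} uses Koszul duals and Manin's bullet product, which require relations of one degree. We work instead with an algebra $T(A,B)$ that is nonzero exactly when $A$ and $B$ are quantum-symmetrically equivalent. The main point is that its graded modules give functors $\grmod(A)\to\grmod(B)$, and that these functors can be recognized intrinsically.

\subsection*{Conventions}
We work over a field $\kk$, and all functors are $\kk$-linear. \emph{All algebras denoted $A$ or $B$ are nonzero, graded and locally finite.} A $\ZZ$-graded algebra is \emph{connected graded} if $A_0=\kk$ and $A_n=0$ for $n<0$; it need not be finitely generated. We write $|a|$ for the degree of $a$, use Sweedler notation, and denote categories of right comodules by $\comod$.

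The category of all graded left $A$-modules is $\grmod(A)$, and its shift functor is $(sN)_i=N_{i-1}$. As in \cite{Morita}, a \emph{graded Morita equivalence} is any equivalence $\grmod(A)\cong\grmod(B)$; it need not commute with $s$. The choice of side is immaterial, because graded right modules are the colimit-preserving functors from $\grmod(A)$ to vector spaces.

For algebras generated in degree one, the word ``graded'' may be omitted at the end of Definition \ref{def:QS}, as it is in \cite{Twisting,Morita}. Indeed, a colinear map $B\to\kk$ kills $B_{>0}$. So an isomorphism $F(A)\cong B$ of comodule algebras matches the augmentation ideals, and one can pass to the associated graded algebras.

\section{Connecting algebras for universal quantum groups}\label{sec:T}

Throughout this section and the next, $A$ and $B$ are graded by an arbitrary group $G$ with identity $e$. Definitions \ref{def:aut} and \ref{def:QS} apply without change. We combine the universal algebras of Tambara \cite{Tambara} (see also \cite{AGV,GV}) with Manin's construction of the Hopf envelope \cite{Manin}.

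A rectangular matrix $u$ over an algebra is \emph{invertible} if it has a two-sided inverse. Put
\[
u^{(0)}=u,\qquad u^{(r+1)}=\big((u^{(r)})^{-1}\big)^t
\]
as long as the inverses exist, and call $u$ \emph{totally invertible} if they all do.

Fix bases $\{a_p\}$ of each $A_g$ and $\{b_q\}$ of each $B_g$. A \emph{comeasuring} is an algebra map $\rho:B\to A\otimes R$ with $\rho(B_g)\subseteq A_g\otimes R$ for all $g$. Writing $\rho(b_q)=\sum_p a_p\otimes u_{pq}$, it amounts to matrices $u_g$ over $R$ with
\begin{equation}\label{eq:rel}
m_A\,(u_g\otimes I)(I\otimes u_h)=u_{gh}\,m_B,\qquad u_e1_B=1_A .
\end{equation}
Here $m_A,m_B$ and $1_A,1_B$ are the scalar matrices of the multiplications and units. Let $E(A,B)$ be the algebra generated by the entries of the $u_g$ subject to \eqref{eq:rel}. Let $T(A,B)$ be obtained from it by adjoining the entries of all $u_g^{(r)}$, subject to the relations saying that $(u_g^{(r+1)})^t$ is inverse to $u_g^{(r)}$. Algebra maps $T(A,B)\to R$ then correspond bijectively to comeasurings with totally invertible matrices. Both algebras are $G$-graded, with $u_g^{(r)}$ of degree $g$ for even $r$ and of degree $g^{-1}$ for odd $r$.

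We use Bichon's cogroupoids \cite[Definition 2.4]{Bichon}, which satisfy the Hopf algebra axioms with several objects.

\begin{lemma}\label{lem:cog}
The algebras $T(A,B)$ form a cogroupoid. The algebra maps
\[
\Delta:T(A,C)\to T(A,B)\otimes T(B,C),\qquad \vps:T(A,A)\to\kk,\qquad S:T(A,B)\to T(B,A)^{\rm op}
\]
are given on the respective generating matrices by
\[
\Delta(u^{(r)})=(u^{(r)}\otimes1)(1\otimes u^{(r)}),\qquad \vps(u^{(r)})=I,\qquad S(u^{(r)})=(u^{(r)})^{-1}.
\]
Moreover, $T(A,A)=\uaut(A)$.
\end{lemma}

\begin{proof}
If $u$ and $v$ are invertible and the entries of $u$ commute with those of $v$, then $(uv)^{(1)}=u^{(1)}v^{(1)}$. Hence the composite of the two universal comeasurings has totally invertible matrices, which defines $\Delta$. The identity of $A$ defines $\vps$.

Let $v_g$ be the generating matrices of $R=T(B,A)$. The inverse of $(v_g\otimes I)(I\otimes v_h)$ is the product $(v_g^{-1}\otimes I)(I\otimes v_h^{-1})$ computed over $R^{\rm op}$. So the $v_g^{-1}$ satisfy \eqref{eq:rel} over $R^{\rm op}$. Transposition turns inverse matrices over $R$ into inverse matrices over $R^{\rm op}$. Therefore the transposed inverse over $R^{\rm op}$ of $(v^{(r)})^{-1}=(v^{(r+1)})^t$ is $(v^{(r+1)})^{-1}$. This defines $S$. Each cogroupoid axiom holds on the generators, and the elements on which it holds form a subalgebra.

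Suppose that a Hopf algebra $K$ coacts on $A$ as in Definition \ref{def:aut}. If $h$ is the matrix of a finite-dimensional $K$-comodule $V$, then $h^{-1}=S(h)$, and $h^{(1)}$ is the matrix of $V^*$. So $h$ is totally invertible, and the coaction is induced by a unique algebra map $T(A,A)\to K$. This map respects $\Delta$ and $\vps$, since algebra maps out of $T(A,A)$ are determined on the $u_g$.
\end{proof}

Let $H$ be a Hopf algebra. A \emph{left $H$-Galois object} is a nonzero left comodule algebra $(Z,\lambda)$ for which the map $Z\otimes Z\to H\otimes Z$, $z\otimes z'\mapsto\lambda(z)(1\otimes z')$, is bijective. We need the following facts, due mainly to Ulbrich and Schauenburg, in the form given in \cite{Bichon}.
\begin{enumerate}
\item[(\textbf{G1})] If all algebras of a cogroupoid $\mc C$ are nonzero, then $\mc C(X,Y)$ is a left $\mc C(X,X)$-Galois object. Cotensoring with it is a monoidal equivalence $\comod(\mc C(X,X))\to\comod(\mc C(Y,Y))$ \cite[Proposition 2.8, Theorem 2.12]{Bichon}.
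\item[(\textbf{G2})] The fiber functors on finite-dimensional $H$-comodules are the functors $-\cten_HZ$ with $Z$ a left Galois object. In particular $\kk\cten_HZ=\kk$. The multiplication map $(V\cten_HZ)\otimes Z\to V\otimes Z$ is bijective \cite[Theorem 1.14, Lemma 1.15]{Bichon}.
\item[(\textbf{G3})] A colinear algebra map between left Galois objects is bijective \cite[Proposition 1.6]{Bichon}.
\end{enumerate}
For superpotential algebras, a criterion like (2) below appears in \cite{Super}.

\begin{proposition}\label{prop:nonzero}
Let $H=\uaut(A)$.
\begin{enumerate}
\item If $Z$ is a left $H$-Galois object and $B\cong A\cten_HZ$ as graded algebras, then the comeasuring $B\to A\otimes Z$ induces an isomorphism $T(A,B)\cong Z$.
\item $A$ and $B$ are quantum-symmetrically equivalent if and only if $T(A,B)\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $T=T(A,B)$ is nonzero, then so is $T(B,A)$, because it maps to $T^{\rm op}$. In this case (\textbf{G1}) applies.

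(1) Let $V$ be a finite-dimensional comodule with matrix $h$, and view elements of $V\otimes Z$ as columns. The columns of a matrix $z$ lie in $V\cten_HZ$ exactly when
\begin{equation}\label{eq:cot}
\lambda(z)=(h\otimes1)(1\otimes z).
\end{equation}
Suppose that they form a basis. Then $z$ is invertible by (\textbf{G2}). Inverting and transposing \eqref{eq:cot} shows that the columns of $z^{(1)}$ lie in $V^*\cten_HZ$. They are the rows of $z^{-1}$, so they are linearly independent. Since a fiber functor preserves duals, $V^*\cten_HZ$ and $V\cten_HZ$ have the same dimension, and these columns again form a basis. By induction, $z$ is totally invertible.

Taking $V=A_g$ gives an algebra map $T\to Z$, which is colinear by \eqref{eq:cot}. Thus $T\neq0$, and the map is bijective by (\textbf{G1}) and (\textbf{G3}).

(2) A quantum-symmetric equivalence followed by the forgetful functor is a fiber functor that sends $A$ to $B$. So $T\ne0$ by (\textbf{G2}) and (1).

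Conversely, let $T\ne0$. By (\textbf{G1}), it suffices to show that the comodule algebra map $\rho:B\to A\cten_HT$ is bijective. It is injective because the $u_g$ are invertible. If a column $z$ lies in $A_g\cten_HT$, then $z$ and $u_g$ both satisfy \eqref{eq:cot}. The entries of $u_g^{-1}z$ are therefore coinvariant, hence scalar, and $z\in\rho(B_g)$.
\end{proof}

\section{2-cocycles via twisting families}\label{sec:twist}

A \emph{twisting system} of $A$, normalized as in \cite[Proposition 2.4]{Zhang}, consists of graded linear bijections $\tau_x:A\to A$ for $x\in G$ such that $\tau_e=\id$, $\tau_x(1)=1$ and $\tau_x(a\tau_{|a|}(b))=\tau_x(a)\tau_{x|a|}(b)$. The \emph{Zhang twist} $A^\tau$ is the space $A$ with product $a\tau_{|a|}(b)$.

We use an equivalent form of this notion, also due to Zhang. A \emph{twisting family} from $B$ to $A$ consists of graded linear bijections $f_x:B\to A$ with
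\begin{equation}\label{eq:fam}
f_x(1)=1,\qquad f_x(bb')=f_x(b)f_{x|b|}(b').
\end{equation}
A twisting system $\tau$ is a twisting family from $A^\tau$ to $A$. Conversely, if $f$ is a twisting family, then $\tau_x=f_xf_e^{-1}$ is a twisting system and $f_e:B\to A^\tau$ is an isomorphism. A \emph{character family} on a $G$-graded algebra is a collection of linear functionals $\chi_x$ that satisfy the identities \eqref{eq:fam}.

\begin{lemma}\label{lem:char}
The formula $f_x=(\id\otimes\chi_x)\rho$ gives a bijection between character families on $T(A,B)$ and twisting families from $B$ to $A$.
\end{lemma}

\begin{proof}
Let $D=\bigoplus_g\kk^G\delta_g$ be the crossed product of $G$ with its function algebra, so that $\phi\delta_g\cdot\psi\delta_h=\big(x\mapsto\phi(x)\psi(xg)\big)\delta_{gh}$. Character families are the same as graded algebra maps to $D$.

A matrix of degree $g$ over $D$ has the form $c\delta_g$, where $c$ is a function from $G$ to scalar matrices. It is invertible exactly when every $c(x)$ is, and its inverse is then $\big(x\mapsto c(xg^{-1})^{-1}\big)\delta_{g^{-1}}$. This criterion is preserved by transposition, so an invertible homogeneous matrix over $D$ is totally invertible. Finally, matrices $c_g\delta_g$ satisfy \eqref{eq:rel} exactly when the maps $f_x$ with matrices $c_g(x)$ satisfy \eqref{eq:fam}.
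\end{proof}

A \emph{right 2-cocycle} on $H$ is a convolution invertible map $\sigma:H\otimes H\to\kk$ such that $\sigma(h,1)=\sigma(1,h)=\vps(h)$ and
\[
\sum\sigma(h_1h_1',h'')\sigma(h_2,h_2')=\sum\sigma(h,h_1'h_1'')\sigma(h_2',h_2'').
\]
It is \emph{trivial} on a Hopf subalgebra if it restricts to $\vps\otimes\vps$ there. The twist $A_\sigma$ of a right comodule algebra has product $\sum a_0b_0\sigma(a_1,b_1)$. In particular we obtain $H_\sigma$, which is a left $H$-Galois object \cite[Example 1.3]{Bichon}. The Hopf algebra $H^\sigma$ is the coalgebra $H$ with product $\sum\sigma^{-1}(h_1,h_1')h_2h_2'\sigma(h_3,h_3')$.

Let $H=\uaut(A)$. The coaction is an algebra isomorphism $A_\sigma\to A\cten_HH_\sigma$, so Proposition \ref{prop:nonzero}(1) gives
\begin{equation}\label{eq:Hsigma}
T(A,A_\sigma)\cong H_\sigma .
\end{equation}
This isomorphism is graded, since it sends $u_g$ to a matrix of degree $g$. The formula for $\sigma$ in the next proof is that of \cite[Proposition 4.5]{Morita}.

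\begin{thm}\label{thm:twist}
Let $A$ and $B$ be $G$-graded algebras and $H=\uaut(A)$. The following are equivalent.
\begin{itemize}
\item[(i)] $B$ is isomorphic to a Zhang twist of $A$.
\item[(ii)] $B\cong A_\sigma$ for a right 2-cocycle $\sigma$ on $H$ that is trivial on $H_e$.
\item[(iii)] There is an algebra map $T(A,B)_e\to\kk$.
\end{itemize}
In this case $A$ and $B$ are quantum-symmetrically equivalent, and $\sigma$ can be chosen so that $\uaut(B)\cong H^\sigma$ as graded Hopf algebras. In particular $\uaut(B)_e\cong H_e$.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii): Let $B=A^\tau$. By Lemma \ref{lem:char}, the families $\{\tau_x\}$ and $\{\tau_x^{-1}\}$ give character families $\chi$ on $T(A,B)$ and $\bar\chi$ on $T(B,A)$. Write $*$ for convolution in the cogroupoid. The functionals $\chi_x*\bar\chi_x$ form a character family on $H$ that corresponds to the identity maps. Hence $\chi_x*\bar\chi_x=\vps$, and likewise $\bar\chi_x*\chi_x=\vps$.

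Put $\alpha_x=\chi_x*\bar\chi_e$. Then $\alpha_e=\vps$, $\alpha_x(1)=1$ and $\alpha_x^{-1}=\chi_e*\bar\chi_x$. For $h\in H_g$ we have $\alpha_x(hh')=\alpha_x(h)(\chi_{xg}*\bar\chi_g)(h')$, and so
\[
\sum\alpha_x(hh_1')\alpha_g(h_2')=\alpha_x(h)\alpha_{xg}(h').
\]
Define $\sigma(h,h')=\vps(h)\alpha_{|h|}(h')$, with inverse $\vps(h)\alpha^{-1}_{|h|}(h')$. By the last identity, both sides of the cocycle equation equal $\vps(h)\alpha_{|h|}(h')\alpha_{|h||h'|}(h'')$. Thus $\sigma$ is a 2-cocycle, trivial on $H_e$. Since $(\id\otimes\alpha_x)\rho=\tau_x$, we have $A_\sigma=A^\tau$.

The map $\Xi=\bar\chi_e*\id_H*\chi_e:\uaut(B)\to H$ is a graded coalgebra isomorphism with inverse $\chi_e*\id*\bar\chi_e$. For $k$ of degree $g$,
\[
\Xi(kk')=\Xi(k)\,(\bar\chi_g*\id*\chi_g)(k')=\Xi(k)\,(\alpha_g^{-1}*\id*\alpha_g)(\Xi(k')).
\]
The right side is the product of $\Xi(k)$ and $\Xi(k')$ in $H^\sigma$. So $\uaut(B)\cong H^\sigma$.

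(ii)$\Rightarrow$(iii): By \eqref{eq:Hsigma}, $T(A,B)_e\cong H_e$ as algebras, and we may use the counit.

(iii)$\Rightarrow$(i): Here $T=T(A,B)\ne0$, so $A$ and $B$ are quantum-symmetrically equivalent and are nonzero in the same degrees. Let $G'$ be the subgroup generated by these degrees. The graded right module $M=\kk\otimes_{T_e}T$ has $M_e=\kk$. If $A_g\ne0$, right multiplication by $u_g$ is a bijection
\[
M_x^{\dim A_g}\longrightarrow M_{xg}^{\dim B_g}.
\]
Taking $x=e$ and $x=g^{-1}$ shows that $\dim A_g/\dim B_g$ and its reciprocal are integers. So $\dim A_g=\dim B_g$, and $\dim M_x=1$ for all $x\in G'$. Choose basis vectors $m_x$ and define $\chi_x$ for $x\in G'$ by $m_xt=\chi_x(t)m_{x|t|}$. Put $\chi_{yx}=\chi_x$ for $y$ in a transversal of $G/G'$ containing $e$. As $T$ is concentrated in degrees from $G'$, this is a character family. Now apply Lemma \ref{lem:char}.
\end{proof}

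One can also decide for a given cocycle whether it yields a Zhang twist; compare \cite[Corollary 5.3]{Morita}.

\begin{Cor}\label{cor:cob}
Let $\sigma$ be a right 2-cocycle on $H=\uaut(A)$. Then $A_\sigma$ is isomorphic to a Zhang twist of $A$ if and only if $\sigma$ restricts to a coboundary on $H_e$, that is,
\[
\sigma(h,h')=\sum\gamma^{-1}(h_1h_1')\gamma(h_2)\gamma(h_2')\qquad(h,h'\in H_e)
\]
for some convolution invertible $\gamma:H_e\to\kk$ with $\gamma(1)=1$.
\end{Cor}

\begin{proof}
The formula says that the invertible functional $\gamma$ is an algebra map $(H_e)_\sigma\to\kk$. Every such algebra map is convolution invertible, because $(\id\otimes\gamma)\Delta:(H_e)_\sigma\to H_e$ is bijective by (\textbf{G3}). The claim follows from \eqref{eq:Hsigma} and Theorem \ref{thm:twist}.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

From now on $G=\ZZ$. Put $P_i=s^iA$ and $Q_i=s^iB$. The morphisms $P_{i+n}\to P_i$ are the right multiplications $r_a$ with $a\in A_n$, and $\grmod(A)$ is the category of contravariant linear functors from the full subcategory $\{P_i\}$ to vector spaces. As in \cite{Sierra}, twisting families from $B$ to $A$ are the same as isomorphisms of categories $\{Q_i\}\to\{P_i\}$ with $Q_i\mapsto P_i$. The family $f$ corresponds to the functor that sends $r_b:Q_{-x}\to Q_{-x-|b|}$ to $r_{f_x(b)}$.

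Zhang proved that graded Morita equivalent connected graded algebras are twists of each other if $A_1\ne0$ \cite[Theorem 3.5]{Zhang}. The following lemma lets us drop this assumption.

\begin{lemma}\label{lem:degree}
Let $A$ and $B$ be connected graded. Let $\pi$ be a permutation of $\ZZ$ such that $A_{j-i}\ne0$ if and only if $B_{\pi(j)-\pi(i)}\ne0$. Then $d(A)=d(B)=:d$, and $\pi(i)-i$ is constant on each coset of $d\ZZ$.
\end{lemma}

\begin{proof}
Let $\Sigma\subseteq\mathbb N$ be the monoid generated by the degrees occurring in $A$, and write $i\preceq j$ if $j-i\in\Sigma$. Then $\pi$ is an isomorphism from this poset to the corresponding poset for $B$. The connected components are the cosets of $d(A)\ZZ$, so counting them gives $d(A)=d(B)$. If $d=0$, there is nothing more to prove.

Otherwise $\Sigma$ omits only finitely many elements of $d\mathbb N$, say $c$. Let $U_i=\{l:i\preceq l\}$. For large $n\equiv i\pmod d$, the set $U_i$ has $(n-i)/d+1-c$ elements that are at most $n$. Hence
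\[
|U_i\setminus U_j|-|U_j\setminus U_i|=(j-i)/d\qquad\text{for } i\equiv j\pmod d .
\]
The left side is preserved by poset isomorphisms, so $\pi(j)-\pi(i)=j-i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Theorem \ref{thm:twist}, it suffices to show that $A$ and $B$ are graded Morita equivalent exactly when there is a twisting family from $B$ to $A$. A twisting family gives an equivalence by the discussion above.

Conversely, an equivalence matches the projective covers of simple objects. So it gives an isomorphism $\phi:\{P_i\}\to\{Q_i\}$ with $\phi(P_i)=Q_{\pi(i)}$, where $\pi$ is as in Lemma \ref{lem:degree}. After composing with a shift, $\pi$ is the identity on $d\ZZ$. There are no nonzero morphisms between objects indexed by different cosets of $d\ZZ$. We may therefore redefine $\phi$ to be $s^j\phi s^{-j}$ on the objects indexed by $j+d\ZZ$, where $j$ runs through a transversal. The new isomorphism sends every $P_i$ to $Q_i$, and so gives a twisting family.
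\end{proof}

Some hypothesis on the degree zero part is needed. The algebras $\kk$ and $M_2(\kk)$, placed in degree zero, are graded Morita equivalent, but a monoidal equivalence sends $\kk$ to $\kk$. Connectedness can nevertheless be relaxed as follows.

\begin{Cor}\label{cor:quiver}
Let $A$ and $B$ be quotients of path algebras of finite connected quivers, graded by path length, by homogeneous ideals contained in degrees at least two. If $A$ and $B$ are graded Morita equivalent, then they are quantum-symmetrically equivalent.
\end{Cor}

\begin{proof}
The projective covers of the simple objects are the modules $s^i(Ae_v)$, where $v$ is a vertex; call $i$ the level. An equivalence gives an isomorphism between the categories formed by these objects. The radical modulo its square is spanned by the arrows, which lower the level by one and generate the category. So the isomorphism changes levels by a constant on each connected component.

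Since the quivers are connected, the shifts permute the components transitively. The stabilizer $d\ZZ$ is determined by the number of components, so it is the same for $A$ and $B$. As in the preceding proof, correct the isomorphism on one component by a shift and transport it to the others. The result preserves levels. Its extension to direct sums sends $P_i$ to $Q_i$, and Theorem \ref{thm:twist} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

Throughout this section, $A$ and $B$ are connected graded. We write $\kk_i$ for the simple module in degree $i$, and $\supp N=\{i:N_i\ne0\}$. An amplification determines a permutation $\pi$ of $\ZZ$ by $(\kk_i)'=\kk_{\pi(i)}$. We call it \emph{normalized} if $\pi=\id$.

\begin{lemma}\label{lem:pi}
The permutation of an amplification $\Phi$ satisfies the hypothesis of Lemma \ref{lem:degree}.
\end{lemma}

\begin{proof}
We must show that $\pi(\supp P_i)=\supp Q_{\pi(i)}$. The right side is $\supp\Phi(P_i)$, so it contains the left side by exactness. In particular, $\pi$ is bounded below on $\supp P_i$.

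Let $j\in\supp\Phi(P_i)$. As $\pi$ is injective, there is an $n$ such that $\pi(l)>j$ for all $l>n$ in $\supp P_i$. The module $(P_i)_{>n}$ is a quotient of a direct sum of such $P_l$, so $\Phi((P_i)_{>n})_j=0$. Hence $\Phi(P_i/(P_i)_{>n})_j\ne0$. Since $P_i/(P_i)_{>n}$ has finite length, we get $j\in\pi(\supp P_i)$.
\end{proof}

A graded left $E(A,B)$-module $M$ defines an exact functor $\Phi_M:\grmod(A)\to\grmod(B)$ by
\begin{equation}\label{eq:PhiM}
\Phi_M(N)_i=N_i\otimes M_i,\qquad b_q(x\otimes m)=\sum_pa_px\otimes u_{pq}m .
\end{equation}
This is a graded form of Tambara's description of modules over his universal algebras \cite{Tambara}. We regard the $u_n$ as matrices over $\End_\kk(M)$.

\begin{lemma}\label{lem:amp}
The functor $M\mapsto\Phi_M$ is fully faithful. Up to isomorphism, the normalized amplifications are the functors $\Phi_M$ for which every $M_i$ is nonzero and every $u_n$ is invertible.
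\end{lemma}

\begin{proof}
Let $\Phi$ be a normalized amplification, and put $M_i=\Phi(\kk_i)_i$. For any $N$, the module $N_{>i}$ is a quotient of a direct sum of modules $P_j$ with $j>i$. The module $N/N_{\ge i}$ is a quotient of a direct sum of finite length modules that live in degrees less than $i$. So $\Phi(-)_i$ vanishes on both, and the maps
\begin{equation}\label{eq:zigzag}
N\longleftarrow N_{\ge i}\longrightarrow N_{\ge i}/N_{>i}=N_i\otimes\kk_i
\end{equation}
induce a natural isomorphism $\Phi(N)_i\cong N_i\otimes M_i$.

The action of $b_q\in B_n$ is a natural map $N_i\otimes M_i\to N_{i+n}\otimes M_{i+n}$. By Yoneda's lemma it is given by a linear map $M_i\to A_n\otimes M_{i+n}$. So it has the form \eqref{eq:PhiM} for unique operators $u_{pq}$. The module axioms for $\Phi(P_i)$, applied to $1\otimes m$, are the relations \eqref{eq:rel}. Thus $\Phi\cong\Phi_M$.

For arbitrary $M$ and $M'$, naturality in \eqref{eq:zigzag} shows that a transformation $\Phi_M\to\Phi_{M'}$ has the form $\id\otimes\eta$ for a unique graded linear map $\eta$. Evaluating on the $P_i$, we see that it is $B$-linear exactly when $\eta$ commutes with all $u_{pq}$. This proves full faithfulness.

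Finally, $\Phi_M(P_i)$ is a direct sum of copies of $Q_i$ exactly when the map
\[
\kappa_i:Q_i\otimes M_i\to\Phi_M(P_i),\qquad b\otimes m\mapsto b(1\otimes m),
\]
is bijective. In degree $i+n$, this map $B_n\otimes M_i\to A_n\otimes M_{i+n}$ is multiplication of columns by $u_n$.
\end{proof}

Suppose that $\Phi_M$ is an amplification, and identify $\Phi_M(P_i)$ with $Q_i\otimes M_i$ by $\kappa_i$. For $a_p\in A_n$ and $m\in M_{i+n}$ we have $a_p\otimes m=\sum_qb_q\big(1\otimes(u_n^{-1})_{qp}m\big)$. Therefore
\begin{equation}\label{eq:onmaps}
\Phi_M(r_{a_p})=\sum_qr_{b_q}\otimes(u_n^{-1})_{qp}\ :\ Q_{i+n}\otimes M_{i+n}\longrightarrow Q_i\otimes M_i .
\end{equation}
Below we use that colimit-preserving functors on $\grmod(A)$, and transformations between them, are determined by their restrictions to $\{P_i\}$, and that these restrictions can be prescribed freely.

\begin{proposition}\label{prop:dual}
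An amplification $\Phi_M$ is a quantum equivalence if and only if every $u_n$ is totally invertible. Hence $M\mapsto\Phi_M$ is an equivalence from the category of graded $T(A,B)$-modules with all components nonzero to the category of normalized quantum equivalences.
\end{proposition}

\begin{proof}
The right adjoint $\Psi$ of $\Phi_M$ satisfies $\Psi(N)_i=\Hom(\Phi_MP_i,N)=\Hom_\kk(M_i,N_i)$. For locally finite $N$ this space is $N_i\otimes M_i^*$. By \eqref{eq:onmaps}, the element $a_p$ acts on it as $\sum_qb_q\otimes v_{qp}$, where $v_{qp}$ is the linear dual of $(u_n^{-1})_{qp}$. Taking $N=Q_i$ shows that the $v_{qp}$ satisfy the relations of $E(B,A)$. So they define a graded module $M^\vee$ with $(M^\vee)_i=M_i^*$, and $\Phi_M^\vee\cong\Phi_{M^\vee}$.

For a homogeneous matrix $w$ over $\End_\kk(M)$, define $w^\dagger$ over $\End_\kk(M^\vee)$ by $(w^\dagger)_{qp}=(w_{pq})^*$. On columns, $w^\dagger$ acts as the graded dual of $w$. So it is invertible exactly when $w$ is, and $\dagger$ commutes with inversion and transposition. We have $v_n=(u_n^{(1)})^\dagger$, and hence $v_n^{(r)}=(u_n^{(r+1)})^\dagger$ whenever either side is defined.

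By Lemma \ref{lem:amp} and induction on $r$, the first $r$ iterated duals of $\Phi_M$ are amplifications exactly when $u_n^{(1)},\dots,u_n^{(r)}$ are invertible for all $n$. This proves the first claim. The second follows, because a linear map that commutes with the entries of $u_n$ commutes with those of every $u_n^{(r)}$.
\end{proof}

The Nakayama functor replaces this infinite list of conditions by a single one.

\begin{proposition}\label{prop:nak}
An amplification $\Phi_M$ satisfies $\Phi_M\nu_A\cong\nu_B\Phi_M$ if and only if there is a graded linear automorphism $\gamma$ of $M$ such that, for all $n$, the matrix $u_n^{(1)}$ is invertible and $u_n^{(2)}=\gamma u_n\gamma^{-1}$. In this case every $u_n$ is totally invertible.
\end{proposition}

\begin{proof}
Put $I_i=\nu_AP_i$ and $J_i=\nu_BQ_i$. Then $(I_i)_{i-n}=A_n^*$, with $(a\xi)(a')=\xi(a'a)$. In degree $i$, the map $\nu_A(r_a):I_{i+n}\to I_i$ is evaluation at $a$. A transformation $\eta:\Phi_M\nu_A\to\nu_B\Phi_M$ is a natural family of maps
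\[
\eta_i:\Phi_M(I_i)\longrightarrow J_i\otimes M_i .
\]
Since $\Hom(N,J_i\otimes M_i)=\Hom_\kk(N_i,M_i)$, such a map is determined by its degree $i$ part $\gamma:M_i\to M_i$, which is arbitrary. In degree $i-n$ it is given by
\[
a_l^*\otimes m\longmapsto\sum_qb_q^*\otimes\gamma u_{lq}m .
\]
So all $\eta_i$ are bijective exactly when $\gamma$ and all $u_n^t$ are invertible.

Naturality with respect to $r_{a_p}:P_{i+n}\to P_i$ is an equality of two maps $\Phi_M(I_{i+n})\to J_i\otimes M_i$, so it can be tested in degree $i$. By \eqref{eq:onmaps}, it reads
\[
\sum_q(u_n^{-1})_{qp}\,\gamma\,u_{lq}=\delta_{pl}\gamma,\qquad\text{that is,}\qquad u_n^{(1)}\gamma\,u_n^t=\gamma I .
\]
Thus $\eta$ is a natural isomorphism exactly when $\gamma$ is invertible and $\gamma u_n^t\gamma^{-1}$ is a two-sided inverse of $u_n^{(1)}$ for all $n$. Transposing gives the stated condition. It implies $u_n^{(r+2)}=\gamma u_n^{(r)}\gamma^{-1}$ for all $r$, which proves the last claim.
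\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Assume (i), so that $T=T(A,B)\ne0$ by Proposition \ref{prop:nonzero}. The composite $S^2$ of the two antipodes is a graded algebra endomorphism of $T$ with $S^2(u_n)=u_n^{(2)}$. Following Schauenburg's method of making an antipode bijective \cite{Schauenburg}, put
\[
\widehat T=\varinjlim\big(T\xrightarrow{S^2}T\xrightarrow{S^2}\cdots\big).
\]
This graded algebra is nonzero because the maps are unital. Applying $S^2$ to each term gives an automorphism $\gamma$ of $\widehat T$. Let $T$ act on $\widehat T$ through the first term, so that $\gamma(tm)=S^2(t)\gamma(m)$. Then $M=\bigoplus_{j\in\ZZ}s^j\widehat T$ has all components nonzero, and $u_n^{(2)}=\gamma u_n\gamma^{-1}$ on $M$. By Lemma \ref{lem:amp} and Propositions \ref{prop:dual} and \ref{prop:nak}, the functor $\Phi_M$ satisfies (ii) and (iii).

Conversely, let $\Phi$ be as in (ii) or (iii). By Lemmas \ref{lem:pi} and \ref{lem:degree}, we have $d(A)=d(B)=d$, and after a shift $\pi$ is the identity on $d\ZZ$. Each module category is the product of its subcategories of modules supported on one coset of $d\ZZ$, and $\Phi$ is a product of functors between these factors. Duals and Nakayama functors are formed factor by factor. So replacing $\Phi$ by $s^j\Phi s^{-j}$ on the factor $j+d\ZZ$, for $j$ in a transversal, preserves the assumed property and makes $\Phi$ normalized.

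Now $\Phi\cong\Phi_M$ by Lemma \ref{lem:amp}. By Proposition \ref{prop:dual} or \ref{prop:nak}, $M$ is a nonzero $T(A,B)$-module. Hence $T(A,B)\ne0$, and (i) holds.
\end{proof}

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

Throughout this section, $A$ is connected graded with $d(A)=1$, and $H=\uaut(A)$. The grading of $A$ gives a graded surjection $H\to\kk\ZZ$, so every $H_n$ is nonzero. Let $\mc Q$ be the category of quantum equivalences $\grmod(A)\to\grmod(A)$, with all natural transformations as morphisms. By Lemmas \ref{lem:degree} and \ref{lem:pi} and Proposition \ref{prop:dual}, its objects are, up to isomorphism, the functors $s^j\Phi_M$. Here $j\in\ZZ$ and $M$ is a graded $H$-module with all components nonzero. From \eqref{eq:PhiM} we get
\begin{equation}\label{eq:comp}
\Phi_{M'}\Phi_M=\Phi_{M\circ M'},\qquad s\Phi_M=\Phi_{sM}s,\qquad \id\cong\Phi_{\kk\ZZ},
\end{equation}
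where $(M\circ M')_i=M_i\otimes M_i'$ and $H$ acts through $\Delta$. So $\mc Q$ is monoidal under composition. It acts on the category $\mc S$ of semisimple objects, which we identify with graded vector spaces.

We use the dual category of a module category, as in \cite[Section 7.12]{EGNO}. An object of $\End_{\mc Q}(\mc S)$ is a functor $X:\mc S\to\mc S$ preserving direct sums, together with isomorphisms $c_\Phi:X\Phi\to\Phi X$ of endofunctors of $\mc S$. These must be natural in $\Phi\in\mc Q$ and satisfy
\begin{equation}\label{eq:mult}
c_{\Phi\Phi'}=\Phi(c_{\Phi'})\circ(c_\Phi\Phi').
\end{equation}
Morphisms are natural transformations compatible with $c$, and the tensor product is composition.

\begin{proof}[Proof of Theorem \ref{thm:C}]
An $H$-comodule $V$ is graded by the subcomodules $V_n$ with coefficients in $H_n$. Put $X_V=V\otimes-$. For $\Phi=s^j\Phi_M$ and $W\in\mc S$, define
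\begin{equation}\label{eq:c}
c_\Phi:V_n\otimes W_i\otimes M_i\to V_n\otimes W_i\otimes M_{i+n},\qquad v\otimes w\otimes m\mapsto\sum v_0\otimes w\otimes v_1m .
\end{equation}
Its inverse is given by the same formula with $S(v_1)$ in place of $v_1$.

A transformation $s^j\Phi_M\to s^{j'}\Phi_{M'}$ comes from a module map if $j=j'$, by Lemma \ref{lem:amp}. If $j\ne j'$, it vanishes on $\mc S$ for degree reasons. So $c$ is natural, and it extends uniquely to all of $\mc Q$. Condition \eqref{eq:mult} follows from \eqref{eq:comp} and coassociativity. The structure map of $X_VX_{V'}$ sends $v\otimes v'\otimes w\otimes m$ to $\sum v_0\otimes v_0'\otimes w\otimes v_1v_1'm$, so it is that of $X_{V\otimes V'}$. We have obtained a monoidal functor $\comod(H)\to\End_{\mc Q}(\mc S)$.

To see that it is essentially surjective, take any $(X,c)$ and put $V=X(\kk_0)$. The maps $c_{s^i}$ identify $X(\kk_i)$ with $s^iV$. By \eqref{eq:mult}, we may thus assume that $X=V\otimes-$ and that every $c_{s^j}$ is the identity. Evaluating $c_{\Phi_M}$ at $\kk_i$ gives maps
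\[
c_{M,i}:V_n\otimes M_i\to V_n\otimes M_{i+n},
\]
and the second identity in \eqref{eq:comp} gives $c_{sM,i+1}=c_{M,i}$. Define $\rho(v)=c_{H,0}(v\otimes1)=\sum v_0\otimes v_1$. For $m\in M_i$, naturality with respect to the module map $s^iH\to M$, $1\mapsto m$, gives
\[
c_{M,i}(v\otimes m)=\sum v_0\otimes v_1m .
\]
Since $c_{\id}=\id$, the case $M=\kk\ZZ$ shows that $\rho$ is counital. Condition \eqref{eq:mult} for $\Phi=\Phi'=\Phi_H$, evaluated at $v\otimes1\otimes1$, shows that $\rho$ is coassociative. So $V$ is a comodule and $c$ is given by \eqref{eq:c}.

A transformation $X_V\to X_{V'}$ compatible with $c_s$ has the form $f\otimes-$ for a unique graded linear map $f$. It is compatible with $c_{\Phi_H}$ only if $f$ is colinear, and it is then compatible with every $c_\Phi$. So the functor is fully faithful.

It remains to describe the image of $A$. By Lemma \ref{lem:degree}, the category $\grmod(A)$ determines the labelling of its simple objects by $\ZZ$ up to translation. The subobject $N_{\ge i}$ is the sum of the images of all maps $P_j\to N$ with $j\ge i$. So the functor
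\[
U:\grmod(A)\to\mc S,\qquad N\mapsto\bigoplus_iN_{\ge i}/N_{>i},
\]
is intrinsic. So are its left adjoint $\mathbf P$ and the graded monad $U\mathbf P=A\otimes-$. Every $\Phi\in\mc Q$ is exact and respects these filtrations up to translation, which gives a canonical isomorphism $\Phi U\cong U\Phi$. For $\Phi=\Phi_M$, its mate $\mathbf P\Phi\to\Phi\mathbf P$ is given by the maps $\kappa_i$. Applying $U$, we obtain \eqref{eq:c} for $V=A$. Hence the comodule algebra $A$ corresponds to the monad $U\mathbf P$ with this structure.
\end{proof}

\begin{remark}\label{rem:block}
If $d=d(A)>1$, let $A'$ be $A$ with all degrees divided by $d$. Then $\uaut(A')=\uaut(A)$, and $\grmod(A)$ has $d$ blocks, each equivalent to $\grmod(A')$. So $\comod(\uaut(A))$ is obtained by applying the construction to any one block.
\end{remark}

\section{Proof of Theorem \ref{thm:D}}\label{sec:D}

Write $V=\kk x_1\oplus\kk x_2$ and $\omega=\sum_ie_ie^i$, where $(e_1,e_2)=(x_1,x_2)$ and $(e^1,e^2)=(x_2,-x_1)$. Let $\xi$ be a nonzero scalar with $\xi^2\ne1$. The relations of $A(\xi)$ are $r(x)=\omega x-\xi x\omega$ for $x\in V$. In the free algebra,
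\begin{equation}\label{eq:syz}
(1-\xi^2)\,\omega^2=\sum_ir(e_i)e^i+\xi\sum_ie_ir(e^i),\qquad \omega^2x-\xi^2x\omega^2=\omega\,r(x)+\xi\,r(x)\,\omega .
\end{equation}
In particular $\omega^2=0$ in $A(\xi)$.

For a sequence of scalars $\lambda=(\lambda_i)_{i\in\ZZ}$, let $\mc P(\lambda)$ be the linear category with objects $O_i$, generators $x_1,x_2:O_i\to O_{i+1}$ and $z:O_i\to O_{i+2}$, and relations
\[
x_1x_2-x_2x_1=\lambda_iz\ \text{ on }O_i,\qquad zx_l=x_lz,\qquad z^2=0 .
\]
The overlaps $zx_2x_1$, $z^2x_l$ and $z^3$ resolve. By the diamond lemma, the monomials $x_1^ax_2^bz^c$ with $c\le1$ form bases of the morphism spaces.

We have $A(\xi)^{\rm op}\cong A(\xi^{-1})$. Setting $O_i=s^{-i}A(\xi)$ and $z=\xi^i(x_1x_2-x_2x_1)$ on $O_i$ therefore identifies $\grmod(A(\xi))$ with the category of right modules over $\mc P((\xi^{-i})_i)$. In particular, $\dim A(\xi)_5=6+4=10$.

The next construction is modelled on the reflections of deformed preprojective algebras \cite{CBH} and on the mutations of noncommutative quadrics \cite{VdB}.

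\begin{lemma}\label{lem:tilt}
Put $\lambda_i'=\lambda_i+2\lambda_{i-1}$ for even $i$, and $\lambda'_i=-\lambda_{i-2}$ for odd $i$. Then $\mc P(\lambda)$ and $\mc P(\lambda')$ are derived equivalent.
\end{lemma}

\begin{proof}
Put $\partial=(x_2,-x_1)^t$ and $p=(x_1,x_2)$. Define complexes of projective $\mc P(\lambda)$-modules by
\[
C_a=O_a\quad(a\text{ even}),\qquad C_a=\big[O_{a-2}\xrightarrow{\ \partial\ }O_{a-1}^2\big]\quad(a\text{ odd}),
\]
with last term in degree zero. The triangulated category they generate contains every $O_i$. We use the theorem of Rickard and Keller \cite[Section 9.2]{Keller}: a full subcategory of compact generators with no morphisms of nonzero degree is derived equivalent to the original category. So it suffices to show that the $C_a$ have no such morphisms and form a category isomorphic to $\mc P(\lambda')$.

Modulo $z$, the $O_i$ become the free modules $\Pi(i)$ over $\Pi=\kk[x_1,x_2]$. For odd $a$, the reduction $\bar C_a$ resolves $\Pi_{>0}(a)$ via $p$. We claim that the cohomology of $\Hom^\bullet(\bar C_a,\bar C_{a+n})$ is $\Pi_n$, placed in degree zero and acting by multiplication. This is immediate for even $a$. For odd $a$ and either parity of $n$, the cohomology is that of $(x_2,-x_1):\Pi_{n+1}^2\to(\Pi_{>0})_{n+2}$. This map is surjective with kernel $\Pi_n$, as claimed.

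The monomial bases give exact sequences of complexes
\[
0\to\Hom^\bullet(\bar C_a,\bar C_{b-2})\xrightarrow{\ z\ }\Hom^\bullet(C_a,C_b)\to\Hom^\bullet(\bar C_a,\bar C_b)\to0 .
\]
Hence there are no morphisms of nonzero degree, and we have exact sequences
\begin{equation}\label{eq:homs}
0\to\Pi_{n-2}\xrightarrow{\ z\ }\Hom(C_a,C_{a+n})\to\Pi_n\to0 .
\end{equation}

Let $a$ be odd. Define $y_l:C_{a-1}\to C_a$ as the inclusion of the $l$th summand, and define $y_l:C_a\to C_{a+1}$ by the rows
\[
y_1=(x_1^2,\ x_1x_2+\lambda_{a-2}z),\qquad y_2=(x_2x_1-\lambda_{a-2}z,\ x_2^2).
\]
These rows annihilate $\partial$, since $p\partial=\lambda_{a-2}z$ on $O_{a-2}$. All $y_l$ commute with $z$ and reduce to multiplication by $x_l$. On $C_{a-1}$ we find
\[
y_1y_2-y_2y_1=(\lambda_{a-1}+2\lambda_{a-2})z .
\]
On $C_a$, the same commutator has components $\partial p-\lambda_{a-2}z$ in degree $0$ and $0$ in degree $-1$. Subtracting the null-homotopic map with components $\partial p$ and $p\partial$ leaves $-\lambda_{a-2}z$. So $O_a\mapsto C_a$, $x_l\mapsto y_l$, $z\mapsto z$ defines a functor on $\mc P(\lambda')$. By \eqref{eq:homs}, it sends the monomial bases to bases.
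\end{proof}

To distinguish quantum-symmetric equivalence classes, we need duals on both sides. If $F$ is as in Definition \ref{def:QS}, then $F$ also sends $\bigoplus A_n^{**}$ to $\bigoplus B_n^{**}$. These comodule algebras have the same underlying graded algebras as $A$ and $B$, and their components have both left and right duals. After this replacement, any construction made from the multiplication by tensor products, direct sums, kernels and these duals commutes with $F$ and with the forgetful functors.

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $t=\mu^{-1}=\sqrt2-1$, so that $t(t+2)=1$. For $\lambda_i=t^i$, Lemma \ref{lem:tilt} gives $\lambda_i'=(-t)^{i-2}$. After rescaling $z$, this is the sequence belonging to $A(-\mu)$. This proves the derived equivalence.

For the second claim, let $\xi=\pm\mu$ and omit tensor signs. Put
\[
R=\ker\big(VVV\to A(\xi)_3\big),\qquad W=\ker\big(RVV\oplus VRV\oplus VVR\to V^{\otimes5}\big).
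\]
Let $\phi_1,\phi_2,\phi_3$ be the projections of $W$ to the three summands. If the target of $\phi_j$ ends in $V$, let $\phi_j^r$ be obtained by moving this factor to the source as a dual. Define $\phi_j^l$ in the same way if the target begins with $V$. We will see that $\phi_2^r$ and $\phi_2^l$ are invertible. So we may form
\[
\Theta=\phi_1^r(\phi_2^r)^{-1}\phi_3^l(\phi_2^l)^{-1}\in\End(RV).
\]
By the preceding paragraph, a quantum-symmetric equivalence carries $\Theta$ to a conjugate of the corresponding endomorphism. It therefore preserves the minimal polynomial of $\Theta$.

We have $\dim W=24-(32-10)=2$. Substituting the first identity of \eqref{eq:syz} into the second gives an element of $W$ for each $x\in V$, and hence an isomorphism $V\cong W$. Identify $R$ with $V$ by $r$. Then $\phi_j(x)=a_j\,\omega x+b_j\,x\omega$, where
\[
(a_1,b_1)=(1,\ \xi^3-\xi),\qquad(a_2,b_2)=(\xi,\ -\xi^2),\qquad(a_3,b_3)=(\xi^2-1,\ -\xi^3).
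\]
Identify $V^*$ with $V$ by $f\mapsto(\id\otimes f)(\omega)$ in $\phi_j^r$, and by $f\mapsto(f\otimes\id)(\omega)$ in $\phi_j^l$. Then $\phi_j^r=b_j+a_j\epsilon$ and $\phi_j^l=a_j+b_j\epsilon$. Here $\epsilon\in\End(VV)$ kills the symmetric tensors, and $\epsilon(\omega)=-2\omega$. So $\phi_2^r$ and $\phi_2^l$ are invertible, and the eigenvalues of $\Theta$ are
\[
\frac{b_1a_3}{b_2a_2}=-\frac{(\xi^2-1)^2}{\xi^2}
\qquad\text{and}\qquad
\frac{(b_1-2a_1)(a_3-2b_3)}{(b_2-2a_2)(a_2-2b_2)}=-\frac{(\xi^3-\xi-2)(2\xi^3+\xi^2-1)}{\xi^2(2\xi^2+5\xi+2)} .
\]
The first has the same value at $\xi=\mu$ and $\xi=-\mu$. Using $\mu^2=2\mu+1$, the numerator of the second equals $16(7\mu+3)\ne0$ at both points, while the denominators differ. So the two sets of eigenvalues differ, and the algebras are not quantum-symmetrically equivalent.
\end{proof}

\begin{remark}
The condition on Nakayama functors in Theorem \ref{thm:B}(ii) cannot be omitted, over any field. Consider algebras $\kk\oplus(X\oplus Y)\oplus(X\otimes Y)/R$ in degrees $0,1,2$, with $XX=YX=YY=0$, $\dim Y=2$ and $\dim R=1$. Let $A$ have $\dim X=2$, and let $B$ have $\dim X=1$. The elements of degree one that annihilate $X\oplus Y$ on both sides form the common kernel of two maps obtained from the multiplication by duality. This kernel is zero for $A$ and nonzero for $B$. So $A$ and $B$ are not quantum-symmetrically equivalent.

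Now let $M$ be a vector space of countably infinite dimension, and choose a bijection $X_B\otimes M\to X_A\otimes M$. Since $\dim X_B=1$, we can choose a bijection $Y_B\otimes M\to Y_A\otimes M$ so that the composite
\[
X_B\otimes Y_B\otimes M\to X_B\otimes Y_A\otimes M\to X_A\otimes Y_A\otimes M
\]
is any prescribed bijection. Prescribe one that maps $R_B\otimes M$ onto $R_A\otimes M$. With one copy of $M$ in each degree, these maps define a graded $E(A,B)$-module on which all $u_n$ are invertible. By Lemma \ref{lem:amp}, there is an amplification $\grmod(A)\to\grmod(B)$.
\end{remark}

The definition of $\End_{\mc Q}(\mc S)$ also makes sense for algebras that are not connected. This suggests the following question.

\begin{ques}
For a graded quotient $A$ of a path algebra, how is $\End_{\mc Q}(\mc S)$ related to the comodules over the universal quantum semigroupoid of $A$ introduced in \cite{HWWW}?
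\end{ques}

\end{document}
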